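\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IE}{{\mathbb E}}
\newcommand{\s}{{\widehat S}}
\newcommand{\B}{{\mathsf B}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\eps}{\varepsilon}
\let\phi=\varphi
\allowdisplaybreaks

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\title{Sharp bounds in the uniform law for the range of the
two-dimensional conditioned walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gantert, Popov and Vachkovskaia proved that the planar simple random
walk conditioned to avoid the origin covers an approximately
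Uniform$[0,1]$ fraction of a well spread subset of an annulus of
radius~$n$. Their error term is at best $(\ln\ln n/\ln n)^{1/3}$.
We show that, for every finite set, the Kolmogorov distance to the
uniform law is at most a constant times a normalized logarithmic
energy of the set. A matching lower bound holds up to a term that
measures the radial spread of the set. For sets on a single
logarithmic scale, this gives a necessary and sufficient condition
for the uniform limit. For dilations of a planar domain the error is
$O(1/\ln n)$, and we compute the coefficient of $1/\ln n$.
\\[.3cm]\textbf{Keywords:} conditioned random walk, range,
logarithmic energy, rate of convergence
\\[.3cm]\textbf{AMS 2010 subject classifications:}
Primary 60J10. Secondary 60G50, 60F05.
\end{abstract}

\section{Introduction and results}

We first recall the walk under study, which was introduced
in~\cite{CPV16} in order to build two-dimensional random
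interlacements. Let $\|\cdot\|$ denote the Euclidean norm, and put
$\B(x,r)=\{y\in\Z^2:\|y-x\|\le r\}$ and $\B(r)=\B(0,r)$. The sites
of~$\B(r)$ that have a neighbour outside it form the
set~$\partial\B(r)$. Let~$a$ be the potential kernel of the simple
random walk on~$\Z^2$. It vanishes at the origin, is positive and
harmonic elsewhere, and satisfies
\begin{equation}\label{a}
 a(x)=\frac2\pi\ln\|x\|+\gamma'+O(\|x\|^{-2})
\end{equation}
for a constant~$\gamma'$, see Theorem~4.4.4 of~\cite{LL10}.

The \emph{conditioned walk} $(\s_t,t\ge0)$ is the Markov chain on
$\Z^2\setminus\{0\}$ that jumps from~$x$ to a neighbour~$y$ with
probability $a(y)/(4a(x))$. It is transient. With
$T_y=\inf\{t\ge0:\s_t=y\}$, we have for all $x,y\ne0$
\begin{equation}\label{h}
 h(x,y):=\IP_x[T_y<\infty]=\frac{1+\rho(x,y)}2,
 \qquad \rho(x,y):=\frac{a(y)-a(x-y)}{a(x)},
\end{equation}
see~\cite{CPV16} or Proposition~1.1 of~\cite{GPV19}. In particular
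$|\rho|\le1$ and $\rho(x,x)=1$.

As in~\cite{GPV19}, the walk starts by default from a fixed
neighbour~$x_0$ of the origin. For a finite nonempty set
$A\subset\Z^2\setminus\{0\}$, let $\V(A)$ be the fraction of sites
of~$A$ that are never visited, and let
\[
 \Delta(A)=\sup_{s\in[0,1]}\big|\IP[\V(A)\le s]-s\big|.
\]
Replacing $\V(A)$ by the visited fraction $1-\V(A)$ does not
change~$\Delta(A)$.

The main theorem of Gantert, Popov and Vachkovskaia~\cite{GPV19}
concerns sets $A\subset\B(n)\setminus\B(n\ln^{-M_0}n)$ with $M_0>0$
fixed. It states that
\begin{equation}\label{old}
 \Delta(A)\le c_1\Big(\frac{\ln\ln n}{\ln n}\Big)^{1/3}
 +c_2\,\ell_A^{(n)}\Big(\frac{\ln\ln n}{\ln n}\Big)^{-2/3},
\end{equation}
where $\ell_A^{(n)}=|A|^{-1}\max_{y\in A}|A\cap\B(y,n\ln^{-M_0}n)|$.
Later work has treated the Green's function of~$\s$~\cite{P19}, its
encounters and rate of escape~\cite{PRU20,CP23}, and its analogues on
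other recurrent graphs~\cite{BE21}. We are not aware of any
improvement of~\eqref{old}.

To state our results, consider the triangle with vertices $0,x,y$.
Let $M(x,y)$ be its perimeter, and let $m(x,y)$ be the length of its
shortest side, or~$1$ if $x=y$. Define
\[
 e(x,y)=1-\frac{\ln m(x,y)}{\ln M(x,y)},\qquad
 e_0(x,y)=1-\frac{\ln(\|x\|\wedge\|y\|)}{\ln M(x,y)},
\]
so that $0<e_0\le e\le1$, and put
\[
 \EE(A)=\frac1{|A|^2}\sum_{x,y\in A}e(x,y),\qquad
 \EE_0(A)=\frac1{|A|^2}\sum_{x,y\in A}e_0(x,y).
\]
Thus $\EE(A)$ is a normalized logarithmic energy. The quantity
$\EE_0(A)$ ignores the clustering of~$A$: it is small when most sites
of~$A$ have large and nearly equal values of $\ln\|x\|$. Our main
result requires no assumption on the size, shape or position of the
set.

\begin{theo}\label{t_main}
There is an absolute constant~$C$ such that, for every finite
nonempty $A\subset\Z^2\setminus\{0\}$,
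\[
 \tfrac16\EE(A)-C\EE_0(A)\le\Delta(A)\le C\EE(A).
\]
\end{theo}

Here are some consequences.

\begin{cor}\label{c_main}
Let $n\ge3$.
\begin{itemize}
\item[(i)] If $A\subset\B(n)\setminus\B(n\ln^{-M_0}n)$, then
\[
 \Delta(A)\le C\ell_A^{(n)}+C(M_0)\frac{\ln\ln n}{\ln n}.
\]
\item[(ii)] If $A\subset\B(n)\setminus\{0\}$, then
\[
 \Delta(A)\le\frac C{\ln n}\int_1^{4n}
 \max_{x\in\Z^2}\frac{|A\cap\B(x,t)|}{|A|}\,\frac{dt}t.
\]
\item[(iii)] Let $(A_k)$ be a sequence of sets with $\EE_0(A_k)\to0$.
Then $\V(A_k)$ converges in law to Uniform$[0,1]$ if and only if
$\EE(A_k)\to0$.
\end{itemize}
\end{cor}

Part~(i) improves both terms of~\eqref{old}, and neither of the new
terms can be reduced in general. A set of~$k$ distant sites has
$\ell_A^{(n)}=1/k$, and $\Delta(A)\ge1/(2k+2)$ because $\V(A)$ takes
only $k+1$ values. A disk of radius $n\ln^{-M_0/2}n$ at distance $n/2$
from the origin has $\ell_A^{(n)}\asymp\ln^{-M_0}n$, while
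Theorem~\ref{t_main} gives $\Delta(A)\asymp\ln\ln n/\ln n$.

Part~(ii) gives the rate $O(1/\ln n)$ for segments of length of
order~$n$ in~$\B(n)$. It gives the same rate for
$D_n=(nD\cap\Z^2)\setminus\{0\}$, where $D\subset\R^2$ is any nonempty
bounded open set. In the latter case we can identify the leading term.

\begin{theo}\label{t_exp}
Let $D\subset\R^2$ be a nonempty bounded open set whose boundary has
zero area, and let
\[
 \kappa(D)=\frac1{|D|^2}\int_D\int_D
 \ln\frac{\|\xi'\|}{\|\xi-\xi'\|}\,d\xi\,d\xi'.
\]
Then, for every $s\in(0,1)$, as $n\to\infty$,
\[
 \IP[\V(D_n)\le s]=s+\frac{\kappa(D)}{\ln n}\,
 s\Big(2\ln\frac1s-1\Big)+o\Big(\frac1{\ln n}\Big).
\]
\end{theo}

In particular, $\Delta(D_n)$ is exactly of order $1/\ln n$ whenever
$\kappa(D)\ne0$. For a disk centred at the origin, $\kappa(D)=-1/4$.

Finally, the term $\EE_0$ cannot be removed from the lower bound in
Theorem~\ref{t_main}.

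\begin{prop}\label{p_ex}
Let $A_n=\big(\B(n)\cup\B((n^2,0),n)\big)\setminus\{0\}$. Then
$\EE(A_n)\to3/8$, and yet $\V(A_n)$ converges in law to
Uniform$[0,1]$.
\end{prop}

We do not have a geometric characterization of the uniform limit for
sets that, like these, occupy several logarithmic scales.

\section{Some auxiliary facts}

The letters $c,C$ denote positive absolute constants that may change
from line to line. We write $(\FF_t)$ for the filtration of the walk,
$\vartheta_t$ for the time shift, $\s_{[t,t']}$ for the set of sites
visited during $[t,t']$, and~$\nu$ for the uniform probability measure
on~$A$.

We will often restart the walk, so we allow an arbitrary
\emph{target} $W\subset A$ and define
\[
 W_t=W\setminus\s_{[0,t]},\qquad V_t=\nu(W_t),\qquad
 \sigma_s=\inf\{t\ge0:V_t\le s\}.
\]
Note that $\{V_\infty\le s\}=\{\sigma_s<\infty\}$. The default target
is~$A$, for which $V_\infty=\V(A)$. By~\eqref{h} and the strong Markov
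property, for any function~$f$ on~$A$ and any stopping time~$\sigma$,
\begin{equation}\label{basic}
 2\IE\Big[\int_{W_\infty}f\,d\nu\,\Big|\,\FF_\sigma\Big]
 =\int_{W_\sigma}f(y)\big(1-\rho(\s_\sigma,y)\big)\nu(dy)
 \quad\text{on }\{\sigma<\infty\}.
\end{equation}

\begin{lem}\label{l_rho}
For all $x,y\ne0$ we have $|\rho(x,y)-e(x,y)|\le Ce_0(x,y)$ and
$|\rho(x_0,y)|\le Ce_0(x,y)$. In particular, $|\rho|\le Ce$.
\end{lem}

\begin{proof}
Since $M\ge2(\|x\|\vee\|y\|)$, we have $e_0\ln M\ge\ln2$ and
$e_0\ge\ln2/\ln(2\|y\|)$. The second claim follows, because
$\rho(x_0,y)=O(1/\|y\|)$ by~\eqref{a}. For the first claim we may
assume $e_0\le1/2$, so that $a(x)\ge c\ln M$. By~\eqref{a}, both
$\frac\pi2a(x)$ and $\frac\pi2a(y)$ equal $\ln M+O(e_0\ln M)$, and
$\frac\pi2a(x-y)=\ln m+O(e_0\ln M)$. It remains to substitute these
in~\eqref{h}.
\end{proof}

Next, start the walk at~$z$ and fix sites $y_1,\dots,y_k$. Let~$p_i$
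be the probability that~$y_i$ is the first of them to be hit, with
ties between equal sites broken uniformly. Let~$p_0$ be the
probability that none is hit. The relation
$h(z,y_j)=\sum_{i\ge1}p_ih(y_i,y_j)$ can be rewritten as
\begin{equation}\label{kpoint}
 p_j=p_0+\rho(z,y_j)-\sum_{i\ge1,\,i\ne j}p_i\rho(y_i,y_j),
 \qquad j=1,\dots,k.
\end{equation}
For two sites $y_1=x$ and $y_2=y$, using $p_0+p_1+p_2=1$, we obtain
\begin{align}
 3p_0&=1+p_1\rho(x,y)+p_2\rho(y,x)-\rho(z,x)-\rho(z,y),\label{p0}\\
 3p_1&=2h(z,x)+\rho(z,x)-\rho(z,y)+p_1\rho(x,y)-2p_2\rho(y,x).
 \label{p1}
\end{align}

The following lemma recovers a distribution from its truncated means.

\begin{lem}\label{l_ode}
Let $X$ take values in $[0,\infty]$, and let $F(u)=\IP[X\le u]$.
\begin{itemize}
\item[(i)] Suppose that $X\le1$, and put
$R(s)=sF(s)-2\IE[X;X\le s]$. Then, for $s\in(0,1]$,
\begin{equation}\label{inv}
 F(s)-s=sR(1)+2s\int_s^1\frac{R(u)}{u^3}\,du-\frac{R(s)}s.
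\end{equation}
\item[(ii)] Let $k\in\{1,2\}$ and $\eta,v>0$. Suppose that
$\IE[X;X\le u]\ge\frac k{k+1}(u-\eta)F(u)$ for all $u\in(0,v)$. Then
$F(u)\le C((u+\eta)/v)^k$ for all $u>0$.
\end{itemize}
\end{lem}

\begin{proof}
Let $G(u)=\int_0^uF=uF(u)-\IE[X;X\le u]$. In case~(i) we have
$R(u)=2G(u)-uF(u)$, so $(G/u^2)'=-R/u^3$ a.e.\ and $2G(1)=1+R(1)$.
Integrate from~$s$ to~$1$ and use $F(s)=(2G(s)-R(s))/s$.

In case~(ii) we have $(u+k\eta)F(u)\ge(k+1)G(u)$. Hence
$G(u)/(u+k\eta)^{k+1}$ is nondecreasing on $(0,v]$, and so is at
most~$v^{-k}$ there. If $2u+\eta\le v$, use
$F(u)\le G(2u+\eta)/(u+\eta)$. Otherwise the claim is trivial.
\end{proof}

Call a nonempty target~$W$ \emph{$\eta$-regular} if
$\int_W|\rho(y,y')|\nu(dy')\le\eta$ for all $y\in W$. This forces
$\eta\ge1/|A|$, and the property passes to nonempty subsets.

\begin{lem}\label{l_reg}
Let $W$ be $\eta$-regular and let $v=\nu(W)$. The following hold for
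every starting site~$z$.
\begin{itemize}
\item[(i)] $\IP_z[\sigma_u<\infty]\le C(u+\eta)/v$ for all $u>0$.
\item[(ii)] For $0<\delta<v$, with $\rho^-=\max(-\rho,0)$,
\[
 \IP_z[\sigma_{v-\delta}=\infty]\le
 \frac{\delta+2\eta+\int_W\rho^-(z,y)\nu(dy)}{v-\delta}.
\]
\item[(iii)] Let the site~$x$ and the number $\eta'\ge\eta$ satisfy
$\rho(y,x)\ge-\eta'$ for all $y\in W$, as well as
$\int_W(|\rho(x,y)|+|\rho(y,x)|)\nu(dy)\le\eta'$. Then, for all $u>0$,
\[
 \IP_z[\sigma_u<T_x]\le C(u+\eta)(u+\eta')/v^2.
\]
\end{itemize}
\end{lem}

\begin{proof}
Let $u<v$. On $\{\sigma_u<\infty\}$ we have $\s_{\sigma_u}\in W$ and
$V_{\sigma_u}\ge u-\eta$, so~\eqref{basic} gives
$2\IE_z[V_\infty\mid\FF_{\sigma_u}]\ge u-2\eta$. Part~(i) now follows
from Lemma~\ref{l_ode}(ii) with $k=1$.

For~(ii), take $u=v-\delta$ and $q=\IP_z[\sigma_u=\infty]$. Then
\[
 v+\int_W\rho^-(z,y)\nu(dy)\ge2\IE_zV_\infty
 \ge(1-q)(u-2\eta)+2qu\ge u-2\eta+qu.
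\]

For~(iii), we first show that
\begin{equation}\label{square}
 \IP_z[\sigma_u<T_x]\le C(u+\eta')^2/v^2.
\end{equation}
We may assume $u<v$ and $\eta'\le1/2$, so that $h(y,x)\ge1/4$ for all
$y\in W$. Let $X=\nu\{y\in W:T_y\ge T_x\}$ if $T_x<\infty$, and
$X=\infty$ otherwise. Then $\{X\le u\}=\{\sigma_u<T_x<\infty\}$. On
$\{\sigma_u<T_x\}$, apply~\eqref{p1} with starting site
$z'=\s_{\sigma_u}$ and integrate over $y\in W_{\sigma_u}$. This gives
\[
 \IE_z[X;T_x<\infty\mid\FF_{\sigma_u}]
 \ge\tfrac23h(z',x)(u-\eta')-\tfrac43\eta'
 \ge\tfrac23(u-9\eta')h(z',x).
\]
Therefore $\IE_z[X;X\le u]\ge\frac23(u-9\eta')\IP_z[X\le u]$. Since
$\IP_z[\sigma_u<T_x]\le4\IP_z[X\le u]$, Lemma~\ref{l_ode}(ii) with
$k=2$ proves~\eqref{square}.

If $u\ge\eta'$, then~(iii) follows from~\eqref{square}. If
$2\eta'\ge v$, it follows from~(i). In the remaining case,
apply~\eqref{square} at level~$2\eta'$ and restart the walk
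at~$\sigma_{2\eta'}$. The remaining target has mass at least~$\eta'$,
so by~(i) the walk reaches level~$u$ with conditional probability at
most $C(u+\eta)/\eta'$.
\end{proof}

As in~\cite{CPV16,GPV19}, we also cut the trajectory into excursions,
here across an annulus of bounded ratio. Fix a large~$r$ and let
$L=\ln r$. Let~$\Sigma$ be the set of sites of norm at least~$5r$ that
have a neighbour of norm less than~$5r$, and let~$\mu$ be the uniform
law on~$\Sigma$. Let~$\alpha_1$ be the entrance time
of~$\partial\B(r)$. Let~$\beta_k$ be the first visit to~$\Sigma$
after~$\alpha_k$, and~$\alpha_{k+1}$ the first visit
to~$\partial\B(r)$ after~$\beta_k$. If $\alpha_k<\infty$, we call the
piece of trajectory on $[\alpha_k,\beta_k]$ the \emph{$k$th crossing}.
By transience, there are a.s.\ finitely many crossings.

We use two known estimates. First, optional stopping for $1/a(\s)$
gives
\begin{equation}\label{return}
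 \IP_z[\alpha_1<\infty]
 =\frac{\frac2\pi\ln r+\gamma'+O(r^{-1})}{a(z)},\qquad z\notin\B(r),
\end{equation}
see Lemma~3.4 of~\cite{CPV16}. For $z\in\B(r)$ this probability
is~$1$. Second, simple random walk started in~$\B(r)$ enters~$\Sigma$
at any given site with probability at most $C/r$ (Lemma~6.3.7
of~\cite{LL10}). The $\s$-probability of a path from
$z\in\partial\B(r)$ to $w\in\Sigma$ is at most $a(w)/a(z)\le C$ times
its simple random walk probability. Consequently, given
$\FF_{\alpha_k}$ and on $\{\alpha_k<\infty\}$:
\begin{itemize}
\item[(A)] the law of the trajectory after~$\beta_k$ is bounded above
by $C\IP_\mu$;
\item[(B)] the $k$th crossing is the last one with probability between
$c/L$ and $C/L$.
\end{itemize}

Call the $k$th crossing \emph{light} if
$\nu(\s_{[\alpha_k,\beta_k]})\le K/L$, and \emph{heavy} otherwise. The
absolute constant~$K$ is chosen in the next proof. Let
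$\zeta=\beta_{k+1}$, where~$k$ is the smallest index $k\ge2$ of a
light crossing, and let $\zeta=\infty$ if there is no such index.
Every crossing of a shifted trajectory, except possibly its first, is
a crossing of the original trajectory with index at least~$2$. Hence
\begin{equation}\label{sub}
 \zeta\le t+\zeta\circ\vartheta_t\qquad\text{for all }t.
\end{equation}
We adopt the convention $\infty\le\infty$, so that the event
$\{T_y\le\tau\}$ \emph{contains} the event $\{\tau=\infty\}$. Finally,
let
\[
 b(z)=\frac1L+\IP_z[\alpha_1=\infty],\qquad
 d(y)=\frac1L+\Big(1-\frac{\ln\|y\|}L\Big)^+.
\]

\begin{lem}\label{l_cross}
If $K$ is large enough, then for all $z,y\ne0$:
\begin{itemize}
\item[(i)] $\rho(z,y)\ge-b(z)-Cd(y)$ and
$|\rho(z,y)|\le2\IP_z[T_y\le\beta_1]+Cd(y)$;
\item[(ii)] $\IP_z[\zeta=\infty]\le Cb(z)$;
\item[(iii)] $\IP_z[T_y\le\zeta]\le C(|\rho(z,y)|+b(z)+d(y))$ and
$\IP_\mu[T_y\le\zeta]\le C/L$.
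\end{itemize}
\end{lem}

\begin{proof}
By~\eqref{a} and~\eqref{h}, for $w\in\partial\B(r)\cup\Sigma$,
\[
 h(w,y)=\frac12\min\Big(1,\frac{\ln\|y\|}L\Big)
 +\frac1{2L}\ln^+\frac r{\|w-y\|\vee1}+O\Big(\frac1L\Big).
\]
The middle term is nonnegative. Its $\mu$-average is $O(1/L)$, since
$\mu(\B(y,t))\le Ct/r$ for $t\ge1$. So there is $g_y\in[0,\frac12]$
such that $g_y\ge\frac12-Cd(y)$, $h(w,y)\ge g_y$ for all such~$w$, and
$\int(h(w,y)-g_y)\mu(dw)\le C/L$. The strong Markov property
at~$\alpha_1$, and at~$\beta_1$ together with~(A), gives
\[
 g_y-\tfrac12\IP_z[\alpha_1=\infty]\le h(z,y)
 \le\IP_z[T_y\le\beta_1]+\tfrac12+C/L.
\]
Since $\{\alpha_1=\infty\}\subset\{T_y\le\beta_1\}$, this proves~(i).

Let~$\tau$ be a stopping time with $\s_\tau\in\Sigma$ on
$\{\tau<\infty\}$, and let $q=\IP_z[T_y\le\tau]$. Then
$h(z,y)\ge q-\IP_z[\tau=\infty]+(1-q)g_y$, and hence
\begin{equation}\label{catch}
 \IP_z[T_y\le\tau]\le2\big(h(z,y)-g_y\big)+2\IP_z[\tau=\infty].
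\end{equation}
Taking $\tau=\beta_1$ and averaging over~$\mu$, we get
$\IE_\mu\nu(\s_{[0,\beta_1]})\le C/L$. By~(A) and Markov's inequality,
we can fix~$K$ so that, given $\FF_{\alpha_{k-1}}$, the $k$th crossing
exists and is heavy with probability at most~$1/2$.

If $\alpha_1<\infty=\zeta$ and the last crossing has index~$k$, then
the crossings $2,\dots,k-1$ are all heavy. Considering the even
indices among them and using~(B), we obtain
\[
 \IP_z[\alpha_1<\infty=\zeta]
 \le\sum_{k\ge1}2^{-\lfloor(k-1)/2\rfloor}\frac CL.
\]
This proves~(ii). Part~(iii) follows from~(ii) and~\eqref{catch} with
$\tau=\zeta$.
\end{proof}

\section{Proofs of the main results}

Let us explain the idea first. Write $F(s)=\IP[\V(A)\le s]$. At
time~$\sigma_s$ the unvisited mass is almost exactly~$s$, and each
unvisited site stays unvisited with probability about~$1/2$. Thus
$\IE[\V(A)\mid\V(A)\le s]\approx s/2$, and the exact version of this
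relation characterizes the uniform law. In the spirit of Stein's
method~\cite{S72}, we bound the defect in the relation and
invert it by~\eqref{inv}. By~\eqref{basic}, the defect for $s\in(0,1]$
is
\begin{equation}\label{R}
 R(s)=\IE\Big[s-V_{\sigma_s}
 +\int_{W_{\sigma_s}}\rho(\s_{\sigma_s},x)\nu(dx);\
 \sigma_s<\infty\Big],
\end{equation}
where $0\le s-V_{\sigma_s}\le1/|A|$. The difficulty is that~$\EE(A)$
controls $\int|\rho(z,x)|\nu(dx)$ only on average over $z\in A$,
whereas $\s_{\sigma_s}$ could favour the clusters of~$A$. We treat this
as an overshoot problem, analogous to Lorden's
inequality~\cite{L70} in renewal theory. The well spread half of~$A$
serves as a clock.

We now fix the notation for the upper bound. Choose $x^*\in A$ with
$\int e(x^*,y)\nu(dy)\le\EE(A)$, and let $r=\|x^*\|$. We have
\[
 e(x^*,y)\ge1-\frac{\ln(r\wedge\|y\|)}{\ln(2(r\vee\|y\|))}
 \ge\frac{\ln2}{\ln(2r)}.
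\]
We may assume that $\EE(A)$ is small, so~$r$ is large. We use the
crossings defined with this~$r$. The last display and~\eqref{return}
give $b(y)+d(y)\le Ce(x^*,y)$. Put
\[
 \phi(x)=b(x)+d(x)+\int\big(|\rho(x,y)|+|\rho(y,x)|\big)\nu(dy).
\]
By Lemma~\ref{l_rho}, there is an absolute constant~$C_0$ such that
$\eps:=C_0\EE(A)$ satisfies
\[
 \int\phi\,d\nu\le\frac\eps2,\qquad
 \int|\rho(x_0,y)|\nu(dy)\le\eps.
\]
In particular, $1/L\le\eps$ and $1/|A|\le\eps$. The set
$A_0=\{x\in A:\phi(x)\le\eps\}$ is $\eps$-regular and has
$\nu(A_0)\ge1/2$. Moreover,
\begin{equation}\label{good}
 b(z)+\int|\rho(z,y)|\nu(dy)\le2\eps
 \qquad\text{for }z\in A_0\cup\{x_0\}.
\end{equation}
Write $V^0_t=\nu(W_t\cap A_0)$ and
$\sigma^0_u=\inf\{t\ge0:V^0_t\le u\}$. The key estimate is the
following.

\begin{lem}\label{l_key}
For every starting site~$z$, every target~$W$, all $s,u\in(0,1]$ and
all $x\in A$, we have, with $\sigma=\sigma_s$,
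\begin{multline*}
 \IE_z\big[|\rho(\s_\sigma,x)|;\ \sigma<\infty,\ V^0_\sigma>u/2\big]\\
 \le C\Big(|\rho(z,x)|+b(z)
 +\min\Big(1,\frac{\phi(x)+\eps}u\Big)\Big).
\end{multline*}
\end{lem}

\begin{proof}
\emph{Step 1: the number of crossings in a window.} For $\delta>0$,
let
\[
 J_\delta=\{j:\alpha_j<\infty,\ s<V_{\alpha_j}\le s+\delta,\
 V^0_{\alpha_j}>u/2\},\qquad N(\delta)=\IE_z|J_\delta|.
\]
We claim that
\begin{equation}\label{window}
 N(\delta)\le CL(\delta+\eps)/u.
\end{equation}
By~(B), $N(\delta)$ is at most $CL$ times the probability that the
index of the last crossing belongs to~$J_\delta$. This
proves~\eqref{window} when $\delta\ge u/4$.

Let $\delta<u/4$. On $\{J_\delta\ne\emptyset\}$, restart the walk at
the stopping time~$\alpha_{j_0}$, where $j_0=\min J_\delta$. Let
$v=V^0_{\alpha_{j_0}}>u/2$ and $\sigma'=\sigma^0_{v-\delta}$. The
decrements of~$V^0$ are at most those of~$V$, so $\alpha_j<\sigma'$
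for all $j\in J_\delta$. Thus, if the last index is in~$J_\delta$,
then either $\sigma'=\infty$, or the trajectory shifted by~$\sigma'$
has at most one crossing.

By Lemma~\ref{l_cross}(i), $\int\rho^-(w,y)\nu(dy)\le C\eps$ for
$w\in\partial\B(r)$. So Lemma~\ref{l_reg}(ii) bounds the conditional
probability of the first case by $C(\delta+\eps)/u$. In the second
case $\s_{\sigma'}\in A_0$ and $\zeta\circ\vartheta_{\sigma'}=\infty$,
which has probability at most $C\eps$ by Lemma~\ref{l_cross}(ii). This
proves~\eqref{window}.

\smallskip
\emph{Step 2: going back to the last light crossing.} Let
$\sigma^+=\sigma+\beta_1\circ\vartheta_\sigma$, and let
\[
 H=\{\sigma<\infty,\ V^0_\sigma>u/2\}\cap
 \{x\in\s_{[\sigma,\sigma^+]}\text{ or }\sigma^+=\infty\}.
\]
By Lemma~\ref{l_cross}(i), the expectation to be estimated is at most
$2\IP_z[H]+Cd(x)$. Observe that $\sigma^+\le\beta_{k+1}$ whenever
$\beta_k\ge\sigma$.

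Suppose that~$H$ occurs. If no light crossing of index at least~$2$
ends before~$\sigma$, then $\sigma^+\le\zeta$, and so $T_x\le\zeta$.
Otherwise, let~$j$ be the index of the last such crossing, and put
\[
 \zeta_j=\beta_j+\zeta\circ\vartheta_{\beta_j},\qquad
 \omega_j=\s_{[\beta_j,\zeta_j]}.
\]
All later light crossings end at time~$\sigma$ or after, so
$\sigma^+\le\zeta_j$. Therefore the trajectory shifted by~$\beta_j$
satisfies $T_x\le\zeta$. Since the $j$th crossing is light, we also
have
\[
 s<V_{\alpha_j}\le s+K/L+\nu(\omega_j),\qquad V^0_{\alpha_j}>u/2.
\]
We keep only these consequences, discard the requirement that the
$j$th crossing be light, and sum over~$j$. The variables
$V_{\alpha_j}$ and $V^0_{\alpha_j}$ are $\FF_{\alpha_j}$-measurable,
while the other quantities depend only on the trajectory
after~$\beta_j$. Writing $\omega=\s_{[0,\zeta]}$, we obtain from~(A)
and~\eqref{window} that
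\begin{align}
 \IP_z[H]&\le\IP_z[T_x\le\zeta]
 +C\,\IE_\mu\big[N(K/L+\nu(\omega));\ T_x\le\zeta\big]\nonumber\\
 &\le\IP_z[T_x\le\zeta]
 +\frac{CL}u\,\IE_\mu\big[\eps+\nu(\omega);\ T_x\le\zeta\big].
 \label{H}
\end{align}

\smallskip
\emph{Step 3: a two-point bound.} Apply the strong Markov property at
$T_x\wedge T_y$, and use~\eqref{sub} and Lemma~\ref{l_cross}(iii):
\begin{align*}
 \IP_\mu[y\in\omega,\,T_x\le\zeta]
 &\le\IP_\mu[T_x\le\zeta]\,\IP_x[T_y\le\zeta]
 +\IP_\mu[T_y\le\zeta]\,\IP_y[T_x\le\zeta]\\
 &\le\frac CL\big(|\rho(x,y)|+|\rho(y,x)|+b(x)+d(x)+b(y)+d(y)\big).
\end{align*}
Integrating in~$y$ shows that the last expectation in~\eqref{H} is at
most $C(\phi(x)+\eps)/L$. Using Lemma~\ref{l_cross}(iii) once more, we
get
\[
 \IP_z[H]\le C\big(|\rho(z,x)|+b(z)+d(x)+(\phi(x)+\eps)/u\big).
\]
Since $d(x)\le\phi(x)$, $u\le1$ and $|\rho|\le1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_main}]
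We begin with the upper bound. Apply Lemma~\ref{l_reg} to the
target~$A_0$, with $\eta=\eps$ and $\eta'=C(\phi(x)+\eps)$. The
hypotheses of its part~(iii) hold by Lemma~\ref{l_cross}(i). For
$u\ge\eps$ and $x\in A$, this gives
\begin{equation}\label{clock}
 \IP[\sigma^0_u<\infty]\le Cu,\qquad
 \IP[\sigma^0_u<T_x]\le Cu\big(u+\phi(x)+\eps\big).
\end{equation}
In particular, $F(u)\le Cu$ for $u\ge\eps$.

Fix $s\in[\eps,1]$ and write $\sigma=\sigma_s$. For $u\in[\eps,1]$,
let
\[
 \Lambda_u=\IE\Big[\int_{W_\sigma}|\rho(\s_\sigma,x)|\nu(dx);\
 \sigma<\infty,\ u/2<V^0_\sigma\le u\Big].
\]
On the event in this expectation we have $\sigma^0_u\le\sigma$ and
$W_\sigma\subset W_{\sigma^0_u}$. Restart the walk at~$\sigma^0_u$,
when it is in $A_0\cup\{x_0\}$, and apply Lemma~\ref{l_key} to each
$x\in W_{\sigma^0_u}$. By~\eqref{good} and~\eqref{clock},
\begin{align*}
 \Lambda_u&\le C\eps\,\IP[\sigma^0_u<\infty]
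 +C\int\IP[\sigma^0_u<T_x]
 \min\Big(1,\frac{\phi(x)+\eps}u\Big)\nu(dx)\\
 &\le C\eps u+Cu\int(\phi+\eps)\,d\nu\le C\eps u.
\end{align*}
Here we used $(u+t)\min(1,t/u)\le2t$.

Since $V^0_\sigma\le s$, the values $u=2^{-i}s\ge\eps$, $i\ge0$, cover
all cases except $V^0_\sigma<\eps$. That event has probability at most
$C\eps$, and the integral over~$W_\sigma$ is always at most~$s$.
Thus~\eqref{R} gives
\[
 |R(s)|\le\eps F(s)+C\eps s+\sum_{i\ge0}C\eps2^{-i}s\le C\eps s,
 \qquad s\in[\eps,1].
\]
By~\eqref{inv}, $|F(s)-s|\le C\eps$ on $[\eps,1]$. For $s<\eps$ it
suffices to note that $F(s)\le F(\eps)\le C\eps$.

For the lower bound, use~\eqref{p0} with $z=x_0$. By
Lemma~\ref{l_rho}, we have $p_1+p_2\ge h(x_0,x)\ge\frac12-Ce_0(x,y)$,
and then
\[
 3p_0-1\ge(p_1+p_2)e(x,y)-Ce_0(x,y)\ge\tfrac12e(x,y)-Ce_0(x,y).
\]
The average of~$p_0$ over $x,y\in A$ is $\IE[\V(A)^2]$. Hence
\[
 \tfrac16\EE(A)-C\EE_0(A)\le\IE[\V(A)^2]-\tfrac13
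 =\int_0^12s(s-F(s))\,ds\le\Delta(A).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c_main}]
For $x,y\in\B(n)$ we have $M\le4n$, so
\[
 e(x,y)\le\frac{\ln(4n/m)}{\ln(4n)}
 =\frac1{\ln(4n)}\int_1^{4n}{\mathbf 1}\{m\le t\}\frac{dt}t.
\]
In case~(i), $m>n\ln^{-M_0}n$ for all but a fraction $\ell_A^{(n)}$ of
the pairs. In case~(ii), the fraction of pairs with $m\le t$ is at
most $3\max_x\nu(\B(x,t))$. Part~(iii) follows from
Theorem~\ref{t_main}, because convergence in law to Uniform$[0,1]$ is
equivalent to $\Delta(A_k)\to0$.
\end{proof}

For Theorem~\ref{t_exp} we need the limit of~\eqref{R}. We show that
both $W_{\sigma_s}$ and $\s_{\sigma_s}$ are asymptotically
equidistributed in~$nD$. For the latter we prove only a locally
averaged statement, which turns out to be enough.

\begin{proof}[Proof of Theorem~\ref{t_exp}]
In this proof $A=D_n$, $L=\ln n$, and constants may depend on~$D$. We
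write $\langle f\rangle$ for the mean of~$f$ over~$D$, and define
\[
 Uf(\xi)=\frac1{|D|}\int_D
 \ln\frac{\|\xi'\|}{\|\xi-\xi'\|}f(\xi')\,d\xi'.
\]
The operator $U:L^2(D)\to C(\overline D)$ is bounded, and
$\langle U1\rangle=\kappa(D)$. For $f\in C(\overline D)$ and
$u\in(0,1)$, let
\[
 V^f_t=\int_{W_t}f(y/n)\nu(dy),\qquad
 \psi_n(f,u)=\IE\big[f(\s_{\sigma_u}/n);\ \sigma_u<\infty\big].
\]
Note that $\psi_n(1,u)=F(u)=u+O(1/L)$ by Corollary~\ref{c_main}.

By~\eqref{a}, $|a(y)-a(y')|\le C/(1+\|y\|)$ for neighbours $y,y'$.
Summing along a lattice path gives
\begin{equation}\label{grad}
 \int|\rho(z,y)|\nu(dy)\le\frac{C\|z\|}{n\,a(z)},\qquad z\ne0.
\end{equation}
So~$D_n$ is $(C/L)$-regular. By~\eqref{R}, we also get $|R|\le C/L$
and $LR(1)\to0$.

\smallskip
\emph{Step 1: the unvisited set.} If $\langle f\rangle=0$,
then~\eqref{p0} and Lemma~\ref{l_rho} give
\[
 \IE\big[(V^f_\infty)^2\big]
 =\frac13\Big(\int f(y/n)\nu(dy)\Big)^2+O(\EE(D_n))\to0.
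\]
Combining this with~\eqref{basic} and~\eqref{grad}, and treating
constant functions directly, we find that every $f\in C(\overline D)$
satisfies
\begin{equation}\label{equi}
 \sup_{u\in(0,1)}\IE\big[\,|V^f_{\sigma_u}-u\langle f\rangle|;\
 \sigma_u<\infty\big]\to0.
\end{equation}
By a finite net argument, we may also take a supremum over~$f$ in a
compact subset of $C(\overline D)$ inside the expectation.

For $\delta>0$, consider the continuous kernel
$k_\delta(\xi,\xi')=\ln\frac{\|\xi'\|\vee\delta}
{\|\xi-\xi'\|\vee\delta}$. We have
\[
 \limsup_{n\to\infty}\max_{z\in D_n}
 \int\big|L\rho(z,y)-k_\delta(z/n,y/n)\big|\nu(dy)\le C\delta.
\]
For $\|z\|>\delta n$ this follows from~\eqref{a}. For
$\|z\|\le\delta n$ each of the two terms contributes $O(\delta)$,
by~\eqref{grad} and the same gradient bound for~$k_\delta$.
Apply~\eqref{equi} to the compact family
$\{k_\delta(\xi,\cdot)f:\xi\in\overline D\}$ and let $\delta\to0$. We
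obtain, uniformly in $u\in(0,1)$,
\begin{equation}\label{pot}
 L\,\IE\Big[\int_{W_{\sigma_u}}\rho(\s_{\sigma_u},y)f(y/n)\nu(dy);\
 \sigma_u<\infty\Big]=u\,\psi_n(Uf,u)+o(1).
\end{equation}
In particular,
\begin{equation}\label{LR}
 LR(u)=u\,\psi_n(U1,u)+o(1).
\end{equation}

\smallskip
\emph{Step 2: an evolution equation.} Let $s_n\to s\in(0,1)$, and put
$u_t=s_n+t/L$, where $t\ge0$ ranges over a bounded interval. Let
$\langle f\rangle=0$. A site $y\in A$ that is visited equals
$\s_{\sigma_u}$ for~$u$ in an interval of length $1/|A|$. Therefore
\[
 \IE\big[V^f_{\sigma_{u_t}}-V^f_{\sigma_{u_0}}\big]
 =\int_{u_0}^{u_t}\psi_n(f,u)\,du+O(n^{-2}),
\]
where $V^f_{\sigma_u}=V^f_\infty$ on $\{\sigma_u=\infty\}$. Take
expectations in~\eqref{basic} on $\{\sigma_u<\infty\}$, for $u=u_t$
and for $u=u_0$, and subtract. With~\eqref{pot}, this gives
\begin{multline*}
 L\,\IE\big[V^f_\infty;\ u_0<V_\infty\le u_t\big]\\
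 =\int_0^t\psi_n(f,u_\tau)\,d\tau
 -s\big(\psi_n(Uf,u_t)-\psi_n(Uf,u_0)\big)+o(1).
\end{multline*}
Given $\FF_{\sigma_{u_t}}$, the event on the left has probability
$O(1/L)$ by Lemma~\ref{l_reg}(ii). On that event,
$V^f_\infty=V^f_{\sigma_{u_t}}+O(1/L)$. So the left-hand side tends
to~$0$ by~\eqref{equi}. Thus, uniformly for bounded~$t$,
\begin{equation}\label{evol}
 \int_0^t\psi_n(f,u_\tau)\,d\tau
 =s\big(\psi_n(Uf,u_t)-\psi_n(Uf,u_0)\big)+o(1).
\end{equation}

\smallskip
\emph{Step 3: the position of the walk.} On the mean-zero subspace of
$L^2(D)$, the operator $f\mapsto Uf-\langle Uf\rangle$ is compact and
self-adjoint. It is strictly positive, because a nonzero, compactly
supported signed measure with total mass zero and finite logarithmic
energy has positive energy (Lemma~I.1.8 of~\cite{ST97}). So this
subspace has an orthonormal basis of functions~$f$ with
$Uf=\lambda f+\text{const}$ and $\lambda>0$. These functions are
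continuous on~$\overline D$.

For such an~$f$, put $\chi_n(t)=\psi_n(f,u_t)$. Then~\eqref{evol}
becomes
\[
 \int_0^t\chi_n(\tau)\,d\tau=\lambda s(\chi_n(t)-\chi_n(0))+o(1).
\]
By Gronwall's lemma, $\chi_n(t)=\chi_n(0)e^{t/(\lambda s)}+o(1)$
uniformly for bounded~$t$. Since $|\chi_n|\le\|f\|_\infty$ and~$t$ is
arbitrary, $\chi_n(0)\to0$. Hence the left-hand side of~\eqref{evol}
tends to~$0$ for every function in the basis.

For any continuous mean-zero~$f$, \eqref{evol} bounds the upper limit
of the modulus of that left-hand side by $C\|f\|_{L^2}$. By density,
it therefore tends to~$0$ for all such~$f$. Taking $f=U1-\kappa(D)$
and using~\eqref{LR}, we get
\begin{equation}\label{avg}
 \frac1t\int_0^tLR(s_n+\tau/L)\,d\tau\to\kappa(D)s^2
 \qquad\text{for every }t>0.
\end{equation}

Finally, $R(u)=2\int_0^uF-uF(u)$, so $R(u')-R(u)\le2(u'-u)$ for
$u'>u$. Apply~\eqref{avg} with $s_n=s$ and with $s_n=s-t/L$, and let
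$t\to0$. This yields $LR(s)\to\kappa(D)s^2$ for each $s\in(0,1)$.
By~\eqref{inv} and dominated convergence,
\[
 L(F(s)-s)\to2s\int_s^1\frac{\kappa(D)}u\,du-\kappa(D)s,
\]
which is the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p_ex}]
Call the sites of~$\B(n)$ \emph{near} and the other sites of~$A_n$
\emph{far}. For independent uniform sites $x,y\in A_n$, the following
limits hold in probability, by~\eqref{a}. The quantity $e(x,y)$ tends
to~$0$ if both sites are near and to~$1/2$ otherwise, so
$\EE(A_n)\to3/8$. The quantity $\rho(x,y)$ tends to~$0$ if~$x$ is
near, to~$1/2$ if both are far, and to~$-1/2$ if~$x$ is far and~$y$ is
near. Also, $\rho(x_0,y)\to0$.

The moment $\IE[\V(A_n)^k]$ is the average of the probability~$p_0$
from~\eqref{kpoint} over~$k$ independent uniform sites. Suppose
that~$j$ of them are far, and let $i=k+1-j$. The limiting form of the
system~\eqref{kpoint} forces $p_l=2p_0/(j+1)$ at each far site and
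$p_l=(2j+1)p_0/(j+1)$ at each near site. Since the probabilities sum
to~$1$, we get
\[
 p_0\to\frac{j+1}{i(j+1)+j(i+1)}.
\]
Using $\binom kj=\frac i{k+1}\binom{k+1}j$ and the symmetry
$i\leftrightarrow j$, we conclude that
\[
 \lim_{n\to\infty}\IE[\V(A_n)^k]
 =\frac{2^{-k}}{k+1}\sum_{i+j=k+1}\binom{k+1}j
 \frac{i(j+1)}{i(j+1)+j(i+1)}=\frac1{k+1}.
\]
These are the moments of the Uniform$[0,1]$ law.
\end{proof}

\end{document}
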